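# A short proof of the Hisa–Ishige initial trace theorem for the heat equation with a nonlinear boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hisa and Ishige proved that every nonnegative solution of the heat equation in a half-space with boundary flux $u^p$ has an initial trace, and they found sharp bounds for it. We give a short, self-contained proof. We integrate Duhamel's formula over a growing cube in the boundary and apply Hölder's inequality. This gives one differential inequality, which covers the subcritical, critical and supercritical cases together and keeps the exact Gaussian weight in the normal variable.

## 1. Introduction

Let $N\ge1$, $p>1$, $0<T<\infty$ and $D=\mathbb R^{N-1}\times[0,\infty)$, and put $p_*=1+1/N$. We study nonnegative solutions of

$$
\partial_tu=\Delta u\quad\text{in }\mathbb R^N_+\times(0,T),\qquad
\partial_\nu u=u^p\quad\text{on }\partial\mathbb R^N_+\times(0,T).
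$$

We write $x=(x',x_N)$ and identify $x'\in\mathbb R^{N-1}$ with $(x',0)\in\partial D$. When $N=1$, the boundary is one point of measure $1$. All measures are nonnegative. The Neumann heat kernel and its semigroup are

$$
G(x,y,t)=\Gamma_N(x-y,t)+\Gamma_N(x-y_*,t),\qquad
[S(t)\mu](x)=\int_DG(x,y,t)\,d\mu(y),
$$

where $\Gamma_N(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $y_*=(y',-y_N)$.

We use the definitions of [7]. Let $u\ge0$ be continuous on $D\times(0,T)$. It is a *solution in $(0,T)$* if, for all $x\in D$ and $0<\tau<t<T$,

$$
u(x,t)=[S(t-\tau)u(\cdot,\tau)](x)+\int_\tau^t\!\int_{\mathbb R^{N-1}}G(x,y',t-s)\,u(y',s)^p\,dy'\,ds. \tag{1}
$$

(A misprint in [7, (1.7)] interchanges $\tau$ and $t-\tau$ in the first term. The form used there is (1); see [7, (3.9)].)

Let $\mu$ be a Radon measure supported in $D$. We call $u$ a *solution with datum $\mu$* if, on $D\times(0,T)$,

$$
u(x,t)=[S(t)\mu](x)+\int_0^t\!\int_{\mathbb R^{N-1}}G(x,y',t-s)\,u(y',s)^p\,dy'\,ds. \tag{2}
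$$

It is a *supersolution with datum $\mu$* if (2) holds with $\ge$.

The following is the main theorem of Hisa and Ishige [7, Theorem 1.1].

**Theorem 1.** *Let $u$ be a solution in $(0,T)$. There is a unique Radon measure $\mu$ on $\mathbb R^N$, supported in $D$, such that*

$$
\lim_{t\downarrow0}\int_Du(y,t)\phi(y)\,dy=\int_D\phi\,d\mu\qquad\text{for all }\phi\in C_c(\mathbb R^N). \tag{3}
$$

*For every $\delta>0$ there is $\gamma=\gamma(N,p,\delta)$ such that, for all $x\in D$ and $0<\sigma\le\sqrt T$,*

$$
\exp\Big(-(1+\delta)\frac{x_N^2}{4\sigma^2}\Big)\,\mu(B(x,\sigma))\le
\begin{cases}
\gamma\,\sigma^{N-\frac1{p-1}}&\text{for every }p>1,\\[4pt]
\gamma\,\big[\log\big(e+\sqrt T/\sigma\big)\big]^{-N}&\text{if }p=p_*.
\end{cases} \tag{4}
$$

The measure $\mu$ is the *initial trace* of $u$. The first line of (4) contains the supercritical assertion of [7] and, with $\sigma=\sqrt T$, the subcritical one. The second line is the critical assertion.

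### Previous work

The role of $p_*$ as the Fujita exponent of this problem is due to Deng, Fila and Levine [2] and to Galaktionov and Levine [4]. For equations with an interior source $u^p$, bounds like (4) go back to Baras and Pierre [1]; see also [6].

The only proof of Theorem 1 that I know is the original one. It takes the existence of the trace from the argument of [6], and then restarts the solution at a positive time from a Gaussian lower bound. For $p\ne p_*$ it constructs a minimal solution, using parabolic regularity, and applies an a priori estimate for monotone data [2, Lemma 2.1.2]. For $p=p_*$ it runs a separate infinite iteration modelled on Lee and Ni [11]. Both cases end with a covering argument.

Shorter methods have since been found for interior sources. Fujishima, Hisa, Ishige and Laister [3, Theorem 3.1], following Laister and Sierżęga [10], replace the iteration by comparing a Gaussian average of $u$ with the solution of an ODE. Hisa, Ishige and Takahashi [8] use this method in the half-space with the Dirichlet condition. Ikeda and Sobajima [9] treat critical exponents by deriving, from smooth test functions, a differential inequality for a space-time integral of $u^p$. Torebek [12] recently reproved the critical interior bound by iterating over parabolic scales.

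### What is new

We deduce (4) from the following estimate. Fix $z'\in\mathbb R^{N-1}$ and put

$$
Q_t=z'+(-2\sqrt t,\,2\sqrt t\,)^{N-1},\qquad \theta=\frac{1+N(p-1)}2 .
$$

Note that $\theta=1$ exactly when $p=p_*$.

**Proposition 2.** *If there is a supersolution with datum $\mu$ on $(0,T)$, then for every $z'\in\mathbb R^{N-1}$ and $0<a<T$,*

$$
\bigg(\int_{Q_a\times[0,\infty)}e^{-y_N^2/4a}\,d\mu(y)\bigg)^{p-1}\int_a^Tt^{-\theta}\,dt\ \le\ \frac{12^{Np}}{p-1}. \tag{5}
$$

This estimate controls a whole half-cylinder, has no loss $\delta$ in the Gaussian, and has an explicit constant.

The idea of reducing to a scalar differential inequality comes from [3, 9, 10]. The simplification here is to test (2) against the indicator function of $Q_t$. The Gaussian averages of [3, 7] require a convolution identity, a comparison of Gaussians at different times, and a proof that the average is finite. Finiteness is obtained only on the first half of the time interval. This matters for the boundary problem, because the sharp factor $1+\delta$ in (4) requires times close to $T$ when $\sigma$ is close to $\sqrt T$. In [7] the restart makes up for this loss.

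An integral over $Q_t$ is finite for every $t<T$ by continuity, and one elementary kernel bound handles both terms of (2). We therefore need no Gaussian restart, auxiliary solution, comparison principle, iteration or covering.

Sections 2 and 3 give the complete proof of Theorem 1 and use no result from the papers cited. Section 4 adds a short proof of the companion result [7, Theorem 1.2]. The sufficient conditions for existence in [7] are separate results and are not treated here.

## 2. Proof of Proposition 2

We first show that

$$
\int_{Q_t}G(x',y,r)\,dx'\ \ge\ 3^{-N}t^{-1/2}e^{-y_N^2/4r}
\qquad\text{for }y\in Q_t\times[0,\infty),\quad 0<r\le t. \tag{6}
$$

Indeed,

$$
G(x',y,r)=(\pi r)^{-1/2}e^{-y_N^2/4r}\prod_{i<N}\Gamma_1(x_i-y_i,r),
$$

and $(\pi r)^{-1/2}\ge\frac13t^{-1/2}$. The $i$-th side of $Q_t$ contains an interval of length $2\sqrt r$ with endpoint $y_i$. So the integral of the $i$-th factor is at least $\pi^{-1/2}\int_0^1e^{-\xi^2}d\xi>\frac13$. This proves (6).

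For $a\le t<T$ set

$$
M=\int_{Q_a\times[0,\infty)}e^{-y_N^2/4a}\,d\mu(y),\qquad
H(t)=M+\int_a^t\!\int_{Q_s}u(y',s)^p\,dy'\,ds .
$$

Integrate the supersolution inequality over $x'\in Q_t$. Apply (6) with $r=t$ to the first term, and with $r=t-s$, $y_N=0$ to the second. Since $Q_t$ and $e^{-y_N^2/4t}$ are nondecreasing in $t$, we get

$$
\int_{Q_t}u(x',t)\,dx'\ \ge\ 3^{-N}t^{-1/2}H(t).
$$

In particular $M<\infty$, and we may assume $M>0$. Since $u$ is continuous, $H$ is $C^1$. Hölder's inequality and $|Q_t|=(4\sqrt t\,)^{N-1}$ give

$$
H'(t)=\int_{Q_t}u(x',t)^p\,dx'
\ \ge\ |Q_t|^{1-p}\big(3^{-N}t^{-1/2}H(t)\big)^p
\ \ge\ 12^{-Np}\,t^{-\theta}H(t)^p .
$$

Therefore

$$
12^{-Np}\int_a^Tt^{-\theta}\,dt\ \le\ \int_a^T\frac{H'(t)}{H(t)^p}\,dt\ \le\ \int_M^\infty\frac{dh}{h^p}=\frac{M^{1-p}}{p-1},
$$

which is (5). $\square$

## 3. Proof of Theorem 1

**Step 1: the trace exists.** Let $0\le\phi\in C_c(\mathbb R^N)$, and put $K=D\cap\operatorname{supp}\phi$ and $I(t)=\int_Du(y,t)\phi(y)\,dy$. By (1),

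$$
u(\cdot,t)\ge S(t-\tau)u(\cdot,\tau)\qquad(0<\tau<t<T). \tag{7}
$$

Evaluate this at $x=0$, $t=T/2$. Since $G(0,\cdot,\cdot)$ has a positive lower bound on $K\times[T/4,T/2]$, we get

$$
A:=\sup_{0<\tau<T/4}\int_Ku(y,\tau)\,dy<\infty .
$$

The function $S(r)\phi$ is the Gaussian mollification of the even extension of $\phi|_D$. Hence

$$
\omega(t):=\sup_{0<r\le t}\|S(r)\phi-\phi\|_{L^\infty(D)}\to0\qquad\text{as }t\downarrow0 .
$$

For $0<\tau<t<T/4$, inequality (7) and the symmetry of $G$ give

$$
I(t)\ \ge\ \int_Ku(y,\tau)\,[S(t-\tau)\phi](y)\,dy\ \ge\ I(\tau)-A\,\omega(t).
$$

Letting $\tau\downarrow0$ and then $t\downarrow0$ yields $\liminf_{t\downarrow0}I(t)\ge\limsup_{\tau\downarrow0}I(\tau)$. So $\lim_{t\downarrow0}I(t)$ exists, and it is at most $A\|\phi\|_\infty$.

By linearity, the limit in (3) exists for all $\phi\in C_c(\mathbb R^N)$. It is a positive linear functional that vanishes when $\phi|_D=0$. The Riesz representation theorem gives the unique measure $\mu$.

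**Step 2: the trace satisfies (5).** Fix $z'$ and $a$, and let $0<\tau<T-a$. By (1), the function $u(\cdot,\tau+\cdot)$ is a solution with datum $u(y,\tau)\,dy$ on $(0,T-\tau)$. So (5) holds for this datum, with $T-\tau$ in place of $T$.

Since $Q_a$ is open, $f(y)=\mathbf 1_{Q_a}(y')e^{-y_N^2/4a}$ is an increasing limit of nonnegative functions in $C_c(\mathbb R^N)$. Thus (3) gives

$$
\int_Df\,d\mu\le\liminf_{\tau\downarrow0}\int_Df(y)u(y,\tau)\,dy,
$$

and (5) holds for $\mu$.

**Step 3: (5) implies (4).** Choose $\varepsilon\in(0,1]$ with $(1+\varepsilon)^2\le1+\delta$. Given $x\in D$ and $0<\sigma\le\sqrt T$, take

$$
z'=x',\qquad a=\frac{\sigma^2}{1+\varepsilon}<T .
$$

Let $y\in B(x,\sigma)\cap D$. Then $y'\in Q_a$, because $\sigma<2\sqrt a$. Also $y_N^2\le(1+\varepsilon)x_N^2+(1+\varepsilon^{-1})\sigma^2$, so

$$
\frac{y_N^2}{4a}\le(1+\delta)\frac{x_N^2}{4\sigma^2}+\frac1\varepsilon .
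$$

Restrict the first integral in (5) to $B(x,\sigma)\cap D$, and substitute $t=\sigma^2s$ in the second. With $C=C(N,p,\delta)$, this gives

$$
\exp\Big(-(1+\delta)\frac{x_N^2}{4\sigma^2}\Big)\mu(B(x,\sigma))
\le C\,\sigma^{N-\frac1{p-1}}J^{-\frac1{p-1}},
\qquad J=\int_{1/(1+\varepsilon)}^{T/\sigma^2}s^{-\theta}\,ds .
$$

The part of $J$ with $s\le1$ is at least $\varepsilon/2$. This proves the first line of (4).

If $p=p_*$, then $1/(p-1)=N$ and $\theta=1$, so

$$
J\ \ge\ \frac\varepsilon2+2\log\frac{\sqrt T}\sigma\ \ge\ \frac\varepsilon4\log\Big(e+\frac{\sqrt T}\sigma\Big).
$$

Here we used $\log(e+R)\le2+\log R$ for $R\ge1$. This proves the second line of (4) and completes the proof of Theorem 1. $\square$

## 4. The trace is the initial datum

Proposition 2 and Step 3 already show that (4) is necessary for the existence of a solution, or even a supersolution, with datum $\mu$. In [7] the necessary condition for solutions is deduced from Theorem 1 and the following statement [7, Theorem 1.2]. The proof of this statement in [7] uses the nonlinear estimates and the Besicovitch covering lemma. Neither is needed.

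**Proposition 3.** *Let $\mu$ be a Radon measure supported in $D$. Then $u$ is a solution with datum $\mu$ if and only if it is a solution in $(0,T)$ with initial trace $\mu$.*

*Proof.* Suppose (1) and (3) hold. Fix $x\in D$ and $0<t<b<b'<T$. For $0<\tau<b'-b$, inequality (7) at the point $(0,b')$ gives

$$
\int_De^{-|y|^2/4b}u(y,\tau)\,dy\le(4\pi T)^{N/2}u(0,b').
$$

As in Step 2, the same bound holds for $\mu$. For $0\le\tau\le t/2$,

$$
G(x,y,t-\tau)\le2(2\pi t)^{-N/2}e^{-|x-y|^2/4t}=o\big(e^{-|y|^2/4b}\big)\qquad\text{as }|y|\to\infty .
$$

Hence the contributions of $\{|y|>R\}$ to $[S(t-\tau)u(\cdot,\tau)](x)$ and to $[S(t)\mu](x)$ tend to $0$ as $R\to\infty$, uniformly for small $\tau$. On compact sets, $G(x,\cdot,t-\tau)\to G(x,\cdot,t)$ uniformly as $\tau\downarrow0$. Inserting a continuous cutoff and using (3), we obtain

$$
[S(t-\tau)u(\cdot,\tau)](x)\to[S(t)\mu](x)\qquad\text{as }\tau\downarrow0 .
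$$

The second term of (1) converges monotonically, so (2) follows.

Conversely, suppose (2) holds. The semigroup property and Tonelli's theorem give (1), so $u$ has an initial trace $\tilde\mu$ by Step 1. By the first part, (2) also holds with $\tilde\mu$. Therefore $S(t)\mu=S(t)\tilde\mu$ for $0<t<T$, and

$$
\int_DS(t)\phi\,d\mu=\int_DS(t)\phi\,d\tilde\mu\qquad\text{for }0\le\phi\in C_c(\mathbb R^N).
$$

Choose $C$ with $\phi\le C\,G(0,\cdot,T/4)$ on $D$. For $t\le T/4$,

$$
S(t)\phi\le C\,G(0,\cdot,T/4+t)\le2^{N/2}C\,G(0,\cdot,T/2).
$$

By (2) at the point $(0,T/2)$, the right side is integrable for both $\mu$ and $\tilde\mu$. Dominated convergence as $t\downarrow0$ gives $\int\phi\,d\mu=\int\phi\,d\tilde\mu$. Hence $\mu=\tilde\mu$. $\square$

## References

1. P. Baras and M. Pierre, *Critère d'existence de solutions positives pour des équations semi-linéaires non monotones*, Ann. Inst. H. Poincaré Anal. Non Linéaire 2 (1985), 185–212.
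2. K. Deng, M. Fila and H. A. Levine, *On critical exponents for a system of heat equations coupled in the boundary conditions*, Acta Math. Univ. Comenianae 63 (1994), 169–192.
3. Y. Fujishima, K. Hisa, K. Ishige and R. Laister, *Solvability of superlinear fractional parabolic equations*, arXiv:2204.08243.
4. V. A. Galaktionov and H. A. Levine, *On critical Fujita exponents for heat equations with nonlinear flux conditions on the boundary*, Israel J. Math. 94 (1996), 125–146.
5. K. Hisa, *Sharp estimate of the life span of solutions to the heat equation with a nonlinear boundary condition*, arXiv:2002.10806. Theorem 2.1 there restates the bounds of [7] in the two-line form (4).
6. K. Hisa and K. Ishige, *Existence of solutions for a fractional semilinear parabolic equation with singular initial data*, Nonlinear Anal. 175 (2018), 108–132.
7. K. Hisa and K. Ishige, *Solvability of the heat equation with a nonlinear boundary condition*, SIAM J. Math. Anal. 51 (2019), 565–594. Numbering refers to arXiv:1704.07992.
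8. K. Hisa, K. Ishige and J. Takahashi, *Initial traces and solvability for a semilinear heat equation on a half space of $\mathbb R^N$*, arXiv:2209.06398.
9. M. Ikeda and M. Sobajima, *Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method*, Nonlinear Anal. 182 (2019), 57–74.
10. R. Laister and M. Sierżęga, *A blow-up dichotomy for semilinear fractional heat equations*, arXiv:1912.01537.
11. T.-Y. Lee and W.-M. Ni, *Global existence, large time behavior and life span of solutions of a semilinear parabolic Cauchy problem*, Trans. Amer. Math. Soc. 333 (1992), 365–378.
12. B. T. Torebek, *Instantaneous complete blow-up for the doubly critical semilinear heat equation*, arXiv:2611.36014.
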